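# Quantum Constraints on Deflation and on the Equation of State of Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In phantom cyclic cosmology the universe splits at turnaround into $N_{\rm cp}$ causal patches, which must come back empty (CBE). Classical arguments bound $N_{\rm cp}$ and the critical density $\rho_c$ from below. We include the gravitons created from the vacuum and obtain bounds from both sides. For constant $w=-1-\phi$ we give a closed-form lower bound on $N_{\rm cp}$, which exceeds the number of Hubble volumes ever available. In any quantum state, sufficient contraction requires $w<-3.7$ if $\rho_c\ge(10^9\,{\rm GeV})^4$, and $\rho_c<(0.4\,{\rm eV})^4$ if $w\ge-1.1$. If patches are physically severed but keep their mean shear, the expected number that succeed is negligible for every $N_{\rm cp}$. Within semiclassical gravity, the previously allowed parameter region is excluded.

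## 1 Introduction

The cyclic model of Baum and Frampton [1,2] combines dark energy having $w=-1-\phi$, $\phi>0$, with the Friedmann equation of the phantom bounce [3],

$$H^2=\frac{\rho}{3M^2}\left(1-\frac{\rho}{\rho_c}\right),\qquad M^2=\frac1{8\pi G}.\tag{1}$$

At turnaround the universe "deflates" into $N_{\rm cp}$ patches. A patch must be empty to contract properly, since anything inside it is blueshifted and causes an early bounce. Baum, Frampton and Matsuzaki [4] required that the smallest bound systems first be destroyed. For nucleons they found $\rho_c\gtrsim(10^9\,{\rm GeV})^4$, $w\gtrsim-2$, and $N_{\rm cp}\gtrsim10^{630}$ at $w=-1.05$. The measured value $w=-1.03\pm0.03$ [5] leaves this region open. We shall show that quantum effects close it.

Zhang [6] objected that the patches reconnect, because the Hubble length diverges at turnaround. Frampton and Ludwick [7] later argued from light cones that separation occurs even for a little rip. We treat both connected and severed patches. The closest quantum calculation is that of Tavakoli and Fabris [8], who followed a conformally coupled scalar on the background (1) up to turnaround and found negligible backreaction. Gravitons are also negligible at that moment, and our constraints come from their subsequent blueshift. Growth of perturbations during contraction was raised qualitatively in [3]. Quantum-generated shear and tensor modes have been studied in other contracting models [9,10].

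One of our tools is the pair of lowest Zakharov–Faddeev trace identities [11]. Ageeva and Stepanov [12] have recently used these identities to obtain exact sum rules and bounds for cosmological graviton production; see [13,14] for the perturbative precursors. We claim no novelty for the sum rules or their immediate consequences in the vacuum. Our contribution is the set of constraints on $N_{\rm cp}$, $\rho_c$ and $w$, together with the state-independent energy inequality and the shear inequality behind them.

Section 2 gives the graviton yield and the bounds on $\rho_c$ and $w$. Section 3 treats $N_{\rm cp}$, and Section 4 discusses the assumptions. The derivations are in the Appendices.

## 2 Number and energy of the gravitons created at turnaround

We make two assumptions.

1. The background obeys (1) with $\rho_c\ll M^4$. Deflation rescales the scale factor but leaves densities unchanged, as in Eq. (10) of [1]. We therefore use the unrescaled $a$ in both phases, with $a=1$ today.
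2. Each graviton polarization is a free, massless, minimally coupled field, as in general relativity [15]. This is relaxed in Section 4.

Let $\rho_0$ be the present dark energy density, $a_T$ the scale factor at turnaround, and $H_c^2=\rho_c/3M^2$. For constant $w$ one has $a_T=(\rho_c/\rho_0)^{1/3\phi}$. Over the phantom era, including its contracting half, define

$$Q=\max a|H|,\qquad I_0=\int aH^2\,dt,\qquad I_2=\int a^3(\dot H+2H^2)^2\,dt .\tag{2}$$

For comparison with [4] we adopt its inputs, which give $H_0=1.557\times10^{-42}$ GeV and $\rho_0=3.28\times10^{-47}\,{\rm GeV}^4$, with $M=2.435\times10^{18}$ GeV.

Appendix A derives the following formulas.

- **Number.** Starting from the vacuum, the mean number of gravitons created in the comoving sphere of radius $1/H_0$ is at least
$$N_g=\frac{I_2}{6H_0^3}.\tag{3}$$

- **Emptiness.** A patch occupying a fraction $1/N_{\rm cp}$ of that sphere, and much larger than $1/Q$, stays free of gravitons with probability
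$$P_{\rm empty}=\exp(-N_g/2N_{\rm cp}).\tag{4}$$

- **Energy.** Let $E_{\rm in}$ and $E_{\rm out}$ denote $a^4$ times the mean graviton energy density well before and well after turnaround. In every quantum state,
$$E_{\rm in}+E_{\rm out}\ge\frac E2,\qquad E\equiv\frac{I_2^{3/2}}{16\pi I_0^{1/2}}.\tag{5}$$

- **Constant $w$.** Put $B_n=\sqrt\pi\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2+1)$. Then $I_0=a_TH_cJ_0$ and $I_2=(a_TH_c)^3J_2$, where
$$J_0=\frac{B_{2/(3\phi)}}{1+3\phi},\qquad J_2=\frac{3\phi}{2}\,\frac{1+3\phi+3\phi^2}{(1+2\phi)(1+3\phi)}\,B_{2+2/\phi}.\tag{6}$$
Thus $E=c(\phi)(a_TH_c)^4$ with $c=J_2^{3/2}/(16\pi J_0^{1/2})$. For small $\phi$, $c\simeq0.049\,\phi^2$.

Cyclicity requires the contraction to reach at least $a=1$. After a bounce at $a>1$, the dark energy density would exceed $\rho_0$ throughout the next expansion, which would contain no epoch like ours. Appendix B shows that this requirement and (5) imply

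$$\boxed{\ \rho_c\le\rho_0\left[\frac{36M^4}{c(\phi)\,\rho_0}\right]^{3\phi/(4+3\phi)}\ }\tag{7}$$

for $0<\phi\le3$. For $w\ge-1.1$ this gives $\rho_c<(0.4\,{\rm eV})^4$, more than seventy orders of magnitude below the lower bound of [4]. Read as a constraint on $w$, it gives

$$w<-3.7\quad\text{if }\rho_c\ge(10^9\,{\rm GeV})^4,\qquad w<-2.2\quad\text{if }\rho_c\ge(10^3\,{\rm GeV})^4.\tag{8}$$

The second density is the lowest considered in [4]. Both ranges conflict with observation and with the condition $w\gtrsim-2$ stated there.

The argument extends to any smooth $w(a)\ge-2$. Let the dark energy first reach $\rho_c/2$ at $a_{1/2}$, with $a_{1/2}\gg\ln a_T$. Then cyclicity requires

$$a_{1/2}^4\le10^4\sqrt{\ln a_T}\;\frac{M^4}{\rho_c}.\tag{9}$$

For $\rho_c\ge(10^3\,{\rm GeV})^4$, this excludes every such history that turns around within $10^7$ e-folds. It also excludes the little rip model worked out in [7].

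## 3 Lower and upper bounds on $N_{\rm cp}$ for given $w$

A patch of comoving radius $\ell$ corresponds to $N_{\rm cp}=(H_0\ell)^{-3}$. In this section the relevant graviton modes start in the vacuum.

The CBE test of [2] is that the mean number of quanta per patch be much less than one. It was applied there to relic photons. Applied to the created gravitons, it requires

$$\boxed{\ N_{\rm cp}>N_g=\frac{J_2}{6}\left(\frac{H_c}{H_0}\right)^3\left(\frac{\rho_c}{\rho_0}\right)^{1/\phi}\ }\tag{10}$$

The table evaluates (10) and (7).

| $w$ | $\log_{10}N_g$ at $\rho_c^{1/4}=10^{10}$ GeV | $\log_{10}N_g$ at $\rho_c^{1/4}=10^{16}$ GeV | Largest $\rho_c^{1/4}$ allowed by (7) |
|---|---|---|---|
| $-1.10$ | 992 | 1268 | 0.37 eV |
| $-1.05$ | 1856 | 2372 | 0.033 eV |
| $-1.01$ | 8774 | 11210 | 0.0042 eV |

Part of the increase over $10^{630}$ is a matter of counting. Reference [4] divides a length by $N_{\rm cp}$, although $N_{\rm cp}$ is defined as a ratio of volumes. The cube of its formula is close to (10) when $\rho_c$ only just suffices to unbind the system in question. Above that threshold the classical bound stays fixed, whereas (10) grows as $\rho_c^{1/\phi+3/2}$. It also involves no unknown bound-state size.

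A region with $\ell<1/Q$ stays inside the Hubble radius throughout the phantom era. If a causal patch must at some time fill a Hubble sphere, then $N_{\rm cp}\le N_H\equiv(Q/H_0)^3$. We prove in Appendix A5 that

$$N_g>1.08\,N_H\quad\text{for every constant }w<-1,\qquad N_g\ge\tfrac49N_H\quad\text{for any }w(a).\tag{11}$$

So even the smallest Hubble patches fail the test of [2].

Two escapes remain. Deflation might physically sever patches smaller than this, and a rare successful patch might be enough to continue the cycles. To examine both, we add a third assumption.

3. A patch severed at turnaround keeps its mean shear, whose energy density then grows as $a^{-6}$, as in a Bianchi I universe.

We count the patch as failed if this density exceeds $\rho_c$ before $a=1$, which demands far less than the isotropic contraction assumed in [1]. Let $S$ be the expected number of patches that do not fail. Appendix C shows that, for $N_{\rm cp}\le N_H/8$,

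$$\boxed{\ S\le\left(\frac{N_+}{N_{\rm cp}}\right)^4,\qquad N_+=4\left(\frac{\rho_cH_c^2}{H_0^6}\right)^{5/8}\ }\tag{12}$$

For larger $N_{\rm cp}$, the bound evaluated at $N_H/8$ continues to hold. Finer subdivision does not help, because the lower bound on the shear fluctuations rises as the patch shrinks.

Consider now $w\ge-1.1$ and $\rho_c\ge(10^3\,{\rm GeV})^4$, where $N_H/N_+>10^{520}$. Having one survivor on average requires $N_{\rm cp}\le N_+$, an upper bound independent of $w$. At $\rho_c=(10^{10}\,{\rm GeV})^4$ it is $N_+\simeq10^{184}$, far below the lower bound of [4].

A successful patch must both be empty and survive. For $N_{\rm cp}\ge10^{-30}N_H$, Eq. (12) gives $S<10^{-1900}$. For smaller $N_{\rm cp}$ the patches have $\ell Q>10^{10}$, so (4) applies, and by (11) the expected number of empty ones is below $N_{\rm cp}\exp(-5\times10^{29})$. Over the range $10^{-5}\le\phi\le0.1$ studied in [4], **the expected number of successful patches is therefore below $10^{-1900}$ for every $N_{\rm cp}$.**

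## 4 Discussion

The classical CBE condition asks for a large $\rho_c$, so that bound systems are torn apart. A large $\rho_c$ also creates gravitons with density of order at least $\phi^2H_c^4$, and it lengthens the contraction over which they blueshift. For the observed $w$, no value of $\rho_c$ satisfies both demands.

The assumption most open to question is the graviton equation near $\rho_c$, since (1) does not determine it. Suppose that at high density the action in conformal time becomes $\frac12\int[A\psi'^2-B(\nabla\psi)^2]\,d\eta\,d^3x$, with any smooth positive $A(\eta)$ and $B(\eta)$. The substitutions $d\tilde\eta=(B/A)^{1/2}d\eta$ and $\tilde a=(AB)^{1/4}$ restore the standard form, so Appendices A1–A3 still apply.

The integrand of $I_2$ is non-negative. Hence $I_2\ge\frac83Q_*^3$, where $Q_*$ is the largest $a|H|$ reached while general relativity still holds. No modification of this kind can cancel the production. If the modified stage lasts a time $\Delta$ in $\tilde\eta$, the Schwarz inequality limits its contribution to $I_0$ to $(\Delta I_2)^{1/2}$. The energy bound therefore weakens no faster than $\Delta^{-1/4}$.

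Leakage of gravitons into an extra dimension is not covered. A leading-order estimate, not used above, suggests that it would not help. For $m_e\ll\sqrt\phi\,H_c$, the Born approximation to the Dirac equation gives a comoving $e^\pm$ density $(m_e^2/4\pi)\int a^3H^2dt$. The momenta at turnaround are of order $\sqrt\phi\,H_c$. These pairs reach the density $\rho_c$ after a contraction by about $10^{12}$, while $w=-1.05$ and $\rho_c=(10^9\,{\rm GeV})^4$ demand $10^{550}$.

Our results do not apply to a turnaround at the Planck density, or to a deflation mechanism that resets the local quantum state, shear included. A viable version of the model would have to supply new physics outside our assumptions.

## Appendix A. Derivation of the formulas

Let $\eta$ be conformal time, with turnaround at $\eta=0$, and put $q=a'/a=aH$. Each polarization has modes $v/(a\sqrt{2k})$, where

$$v''+(k^2-U)v=0,\qquad U=q'+q^2.\tag{13}$$

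We define particles in the usual way, by switching $q$ off smoothly at early and late times where $|q|\le\epsilon Q$ with $\epsilon\ll1$. For constant $w$ this changes $I_0$ and $I_2$ by relative amounts $O(\epsilon)$ and $O(\epsilon^3)$, which we drop. The solution equal to $e^{-ik\eta}$ at early times becomes $\alpha e^{-ik\eta}+\beta e^{ik\eta}$ at late times. Put

$$g(k)=\ln|\alpha|^2=\ln(1+|\beta|^2).$$

### A1. The sum rules

We use the following result [11,12]. If $U$ is real, smooth and compactly supported, and $-d^2/d\eta^2+U$ has no negative eigenvalue, then

$$\int_0^\infty g\,dk=\frac\pi2\int U\,d\eta,\qquad\int_0^\infty k^2g\,dk=\frac\pi8\int U^2d\eta.\tag{14}$$

The hypothesis holds here because $\int(|v'|^2+U|v|^2)\,d\eta=\int|v'-qv|^2d\eta\ge0$. Total derivatives integrate to zero, so

$$\int U\,d\eta=\int q^2d\eta=I_0,\qquad\int U^2d\eta=\int(q'^2+q^4)\,d\eta=I_2.\tag{15}$$

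### A2. The formulas for $N_g$ and $P_{\rm empty}$

Since $|\beta|^2\ge g$, the comoving number density in the two polarizations satisfies

$$\frac1{\pi^2}\int_0^\infty k^2|\beta|^2dk\ge\frac{I_2}{8\pi}.$$

Multiplying by $4\pi/3H_0^3$ gives (3). By the first sum rule, modes with $k<k_0$ supply at most a fraction $4k_0^2I_0/I_2$ of this bound. It therefore does not rest on the long wavelengths affected by the switching.

Each pair $\pm\mathbf k$ of each polarization stays empty with probability $|\alpha|^{-2}$. In a large comoving volume $V$,

$$\ln P_{\rm empty}=-\frac V{2\pi^2}\int_0^\infty k^2g\,dk=-\frac{VI_2}{16\pi},$$

which is (4).

### A3. The formula for the energy in an arbitrary state

Decompose the field into standing waves. For each one, the incoming and outgoing annihilation operators are related by $d=\alpha b+\beta^*b^\dagger$. Therefore

$$b^\dagger b+d^\dagger d+1=2|\alpha|^2\left(b^\dagger b+\tfrac12\right)+\alpha\beta\,b^2+\alpha^*\beta^*\,b^{\dagger2}.$$

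The right side is an oscillator Hamiltonian whose lowest eigenvalue is $(|\alpha|^4-|\alpha\beta|^2)^{1/2}=|\alpha|$. In every state the occupation numbers thus obey

$$n_{\rm in}+n_{\rm out}\ge|\alpha|-1\ge g/2.\tag{16}$$

For any $k_1>0$ we have $k^3\ge\frac{3\sqrt3}2k_1(k^2-k_1^2)$, and the right side is negative for $k<k_1$. By (14),

$$\frac1{\pi^2}\int_{k_1}^\infty k^3g\,dk\ge\frac{3\sqrt3}{16\pi}\,k_1\left(I_2-4k_1^2I_0\right).$$

At $k_1^2=I_2/12I_0$ the right side equals $E$. Together with (16), this proves (5).

Only modes with $k\ge k_1$ have been counted. For constant $w$, $k_1$ is of order $Q$. These modes are deep inside the Hubble radius at the switching times, and they behave as radiation.

### A4. The formulas for $J_0$ and $J_2$

Put $s=1/(3\phi)$. The solution of (1) with $\rho\propto a^{3\phi}$ is [1,8]

$$a=a_T\cos^{2s}\theta,\qquad H=-H_c\sin\theta\cos\theta,\qquad\tan\theta=\frac{H_c(t-t_T)}{2s}.$$

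It gives

$$dt=\frac{2s\,d\theta}{H_c\cos^2\theta},\qquad\dot H+2H^2=\frac{H_c^2}{2s}\cos^2\theta\,\left[(4s+2)\sin^2\theta-1\right].$$

On $(-\frac\pi2,\frac\pi2)$, the integrals of $\cos^n\theta$ times $1$, $\sin^2\theta$ and $\sin^4\theta$ are $B_n$, $B_n/(n+2)$ and $3B_n/[(n+2)(n+4)]$. Hence

$$J_0=2s\int\cos^{2s}\theta\,\sin^2\theta\,d\theta=\frac{sB_{2s}}{s+1},$$

$$J_2=\frac1{2s}\int\cos^{6s+2}\theta\,\left[(4s+2)\sin^2\theta-1\right]^2d\theta=\frac{B_{6s+2}}{2s}\,\frac{3s^2+3s+1}{(3s+2)(s+1)}.$$

These are (6). Since $B_n$ decreases with $n$ and $B_nB_{n+1}=2\pi/(n+1)$, we also have, for $n>0$,

$$\sqrt{2\pi/(n+1)}<B_n<\sqrt{2\pi/n}.\tag{17}$$

### A5. The formula for $N_g/N_H$

By definition $N_g/N_H=I_2/6Q^3$. Let $m=2s+1$. Maximizing $\cos^m\theta\sin\theta$ gives

$$Q=a_TH_c\,(m+1)^{-1/2}(1+1/m)^{-m/2}.$$

From (17) and $3s^2+3s+1>3s(s+1)$ we get $J_2>\sqrt{2\pi/3m}\,/(m+\frac13)$. Using also $(1+1/m)^{m+1/2}>e$,

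$$\frac{N_g}{N_H}>\frac{e^{3/2}}6\sqrt{\frac{2\pi}3}\;\frac{(m+1)^{3/4}m^{1/4}}{m+\frac13}.$$

The last fraction exceeds one, because $(m+1)^{3/4}m^{1/4}>\sqrt{m(m+1)}>m+\frac13$ for $m\ge1$. The prefactor is $1.0809\ldots$

For general $w(a)$, $q$ runs from $0$ to $Q$, then to $-Q$, and back to $0$. So

$$I_2\ge2\int|q'|\,q^2\,d\eta\ge\tfrac83Q^3.\tag{18}$$

This completes the proof of (11).

## Appendix B. Constraint on $\rho_c$ from premature bounce

Suppose the contraction reaches $a=1$. No density can exceed $\rho_c$, either then or today, so $E_{\rm in}\le\rho_c$ and $E_{\rm out}\le\rho_c$.

This supposition also justifies using the phantom background. Incoming and outgoing radiation has density at most $\rho_c/a^4$. When $a_T\gg1$, as holds whenever (7) is violated, this is negligible against the dark energy between the switching times. Local quantum corrections are $O(H_c^4)\ll\rho_c$. Equation (5) therefore applies and gives

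$$E\le4\rho_c.\tag{19}$$

For constant $w$ this reads $(\rho_c/\rho_0)^{4/3\phi}\le36M^4/(c\rho_c)$, which rearranges to (7).

To obtain (8), note that $(1+3\phi+3\phi^2)/[(1+2\phi)(1+3\phi)]>\frac12$. Then (6) and (17) give

$$c>0.0174\,\phi^2\,\frac{(1+3\phi)^{1/2}}{(1+3\phi/2)^{3/4}}>0.015\,\phi^2\qquad(0<\phi\le3).$$

A necessary condition is therefore

$$\frac4{3\phi}\log_{10}\frac{\rho_c}{\rho_0}+2\log_{10}\phi\le\log_{10}\frac{2400M^4}{\rho_c}.$$

At $\rho_c=(10^9\,{\rm GeV})^4$ and $\phi=2.7$, the two sides are $41.6$ and $40.9$. At $\rho_c=(10^3\,{\rm GeV})^4$ and $\phi=1.2$, they are $65.1$ and $64.9$. The condition fails in both cases, and it fails more strongly for smaller $\phi$ or larger $\rho_c$.

For general $w(a)$ we have $I_0\le Q\int|q|\,d\eta\le2Q\ln a_T$. With (18), this gives

$$E>\frac{0.06\,Q^4}{\sqrt{\ln a_T}},\qquad k_1\ge\frac{Q}{3\sqrt{\ln a_T}}.$$

Also $Q\ge a_{1/2}H_c/2$, since $H$ attains its maximum $H_c/2$ at $a_{1/2}$. Place the switching at $a=\epsilon\,a_{1/2}/\sqrt{\ln a_T}$, where $a|H|\ll k_1$. Radiation is negligible there, because $w\ge-2$ and $a_{1/2}\gg\ln a_T$. Then (19) yields (9).

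For $w\ge-2$ one has $a_{1/2}^3\ge\rho_c/2\rho_0$. At $\rho_c=(10^3\,{\rm GeV})^4$ and $\ln a_T\le10^7$, the left side of (9) exceeds $10^{77}$ and the right side is below $10^{70}$. Larger $\rho_c$ widens the gap. In the model of [7], $\ln a_T\simeq\sqrt2\,\ln a_{1/2}\simeq5\times10^{56}$, so (9) fails there too.

## Appendix C. Shear of a severed patch

Average the shear $\sigma_{ij}=\frac12\dot h_{ij}$ at turnaround with any smooth, non-negative, normalized, spherically symmetric weight supported in the patch. Let $W(k)$ be the Fourier transform of the weight. The energy density of the averaged shear is $\rho_\sigma=\frac12M^2\sigma_{ij}\sigma_{ij}$.

Define $u=(v'-qv)/(-ik)$ and $F(k)=u|_{\eta=0}$. Summing the two polarizations gives

$$\langle\rho_\sigma\rangle=\frac1{4\pi^2a_T^4}\int_0^\infty k^3|F(k)W(k)|^2dk.\tag{20}$$

Only the expanding phase enters. We bound this integral by continuing $F$ to imaginary $k$.

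**Analyticity.** Equation (13) is equivalent to

$$v'=qv-iku,\qquad u'=-qu-ikv,$$

with $u=v=e^{-ik\eta}$ at early times. So $F$ is entire. For ${\rm Im}\,k\ge0$,

$$(|u|^2+|v|^2)'\le2(|q|+{\rm Im}\,k)(|u|^2+|v|^2).$$

Hence $|F|\le\sqrt2\exp\int|q|\,d\eta$ in the upper half-plane.

**Imaginary $k$.** Take $k=iy$ with $y>0$. For $\eta\le0$ we have $0\le q\le Q$, and $u$ and $v$ are positive. Moreover

$$(uv)'=y(u^2+v^2)\ge2y\,uv,\qquad(v-u)'=q(u+v)-y(v-u).$$

The first relation gives $uv\ge e^{2y\eta}$ and the second gives $v\ge u$. Thus $v\ge e^{y\eta}$, and $u'\ge-Qu+ye^{y\eta}$. Integrating,

$$F(iy)\ge\frac y{y+Q}.\tag{21}$$

**The variance.** The function $W(k)e^{ik\ell}$ is the Fourier transform of a smooth function supported on $[0,2\ell]$. It therefore decays faster than any power of $k$ in the upper half-plane. Also $W(iy)\ge1$.

Apply Cauchy's formula to $\Psi(k)=k^{3/2}F(k)W(k)e^{ik\ell}$, followed by the Schwarz inequality:

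$$|\Psi(iy)|^2\le\frac1{4\pi y}\int_{-\infty}^\infty|\Psi|^2dk=\frac1{2\pi y}\int_0^\infty k^3|FW|^2dk.$$

Choose $y=2/\ell$ and use (20) and (21). Since $8/(\pi e^4)>1/22$,

$$\langle\rho_\sigma\rangle>\frac1{22\,(a_T\ell)^4\,(1+\ell Q/2)^2}.\tag{22}$$

**The survival probability.** The five components of the averaged shear commute. They are Gaussian and, by rotational invariance, independent with equal variances. So $5\rho_\sigma/\langle\rho_\sigma\rangle$ has a $\chi^2$ distribution with five degrees of freedom, and

$${\rm Prob}(\rho_\sigma\le x)\le\frac1{\Gamma(7/2)}\left(\frac{5x}{2\langle\rho_\sigma\rangle}\right)^{5/2}<3\left(\frac x{\langle\rho_\sigma\rangle}\right)^{5/2}.$$

Survival requires $\rho_\sigma\le\rho_c/a_T^6$ at turnaround. Expectation values add whether or not the patches are correlated, so

$$S\le3N_{\rm cp}\left[\frac{22\,\rho_c\,\ell^4\,(1+\ell Q/2)^2}{a_T^2}\right]^{5/2}.\tag{23}$$

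With $N_{\rm cp}=(H_0\ell)^{-3}$, the right side decreases monotonically in $N_{\rm cp}$. For $N_{\rm cp}\le N_H/8$ we have $\ell Q\ge2$, and hence $1+\ell Q/2\le\ell Q\le\ell a_TH_c/2$. Then (23) gives

$$S\le213\left(\frac{\rho_cH_c^2}{H_0^6}\right)^{5/2}N_{\rm cp}^{-4},$$

which implies (12).
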